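\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\title{How rare is a Gaussian matrix without real eigenvalues?\\ A short proof via Hermite zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_{2n,2k}$ be the probability that exactly $2k$ eigenvalues of a $2n\times 2n$ real Ginibre matrix are real. Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski showed that
$$\lim_{n\to\infty}\frac{1}{\sqrt{2n}}\log p_{2n,2k_n}=-\frac{1}{\sqrt{2\pi}}\,\zeta\left(\frac32\right)$$
if $k_n=o(\sqrt n/\log n)$. We give a short proof, which covers all $k_n=o(\sqrt n)$. Jensen's inequality bounds each linear factor of the generating function of the $p_{2n,2k}$, from both sides, in terms of a zero of a Hermite polynomial. The limit then follows by dominated convergence.
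\end{abstract}

\section{Introduction and the main result.}

This paper concerns the number of real eigenvalues of a real Ginibre matrix, that is, a square matrix with independent $N(0,1)$ entries. For size $2n$ its mean is asymptotic to $2\sqrt{n/\pi}$ \cite{EKS}. Edelman \cite{Ed} found that the whole spectrum is real with probability $2^{-n(2n-1)/2}$. The opposite extreme is described by the following theorem.

\begin{thm}\label{thm1}
Let $p_{2n,2k}$ be the probability that a $2n\times2n$ real Ginibre matrix has exactly $2k$ real eigenvalues. If $(k_n)_{n\ge1}$ are non-negative integers with $k_n/\sqrt n\to0$, then
\begin{equation}\label{result}
\lim_{n\to\infty}\frac{1}{\sqrt{2n}}\log p_{2n,2k_n}=-\frac{1}{\sqrt{2\pi}}\,\zeta\left(\frac32\right),
\end{equation}
where $\zeta$ is the Riemann zeta-function. In particular, (\ref{result}) holds if $k_n$ is constant or if $k_n=o(\sqrt n/\log n)$.
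\end{thm}

The last sentence is the main theorem of Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ}. They use skew-orthogonal polynomials to write $\sum_kz^kp_{2n,2k}$ as $\det(I+(z-1)M_n)$ for an explicit matrix $M_n$, and expand $\log\det(I-M_n)$ in the traces of $M_n^m$. Each trace is an $m$-fold integral. It is bounded above, uniformly in $m$, by contour integration, and below by estimates for truncated exponential series and Laplace's method. A spectral gap estimate controls the tail of the expansion. Byun, Molag and Simm \cite{BMS} extended the theorem to the elliptic ensemble by the same scheme, and we know of no proof which follows a different one. The regime where $k_n$ is of order $\sqrt n$ is treated in \cite{BJLS}.

We estimate the eigenvalues $\lambda_j$ of $M_n$ one at a time instead. A Fourier transform shows that they are the critical values of
$$\int_\R u(x)^2e^{-x^2}dx\Big/\int_\R u(x)^2e^{-x^2/2}dx$$
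on even polynomials $u$ of degree less than $2n$. Jensen's inequality, applied to this ratio and to its reciprocal, gives
$$e^{-x_j^2}\le\lambda_j\le e^{-x_j^2/2},$$
where $x_j$ is the $j$-th positive zero of the Hermite polynomial $H_{2n}$. Near the origin these zeros are almost equally spaced. The lower bounds already add up, to leading order, to the known value of $\sum_j\lambda_j$, so they must be asymptotically sharp. Thus $\log p_{2n,0}=\sum_j\log(1-\lambda_j)$ is, after scaling, close to a Riemann sum for $\int_0^\infty\log(1-e^{-t^2})\,dt$. The upper bounds provide the domination needed to pass to the limit. No trace beyond the first is used.

The only result about random matrices which we assume is the Pfaffian formula (\ref{pf}) of Sinclair \cite{Si} and Forrester and Nagao \cite{FN}, see also \cite{KA}. The argument of \cite{KPTTZ} rests on the same formula.

Some ingredients are borrowed. The factorisation of the generating function over the $\lambda_j$ is contained in \cite{KPTTZ} and is exploited in \cite{BF,Fo24}. Pairing each even function with its derivative, as in our proof of Lemma \ref{lm1}, imitates the structure of the polynomials of \cite{FN}, a point stressed in \cite{Fo24}. For the real spherical ensemble the analogous factors are explicit \cite{FM}, and Forrester \cite{Fo25} obtained asymptotics for that model in terms of the same integral. What we believe to be new is the description of the $\lambda_j$ by two Gaussian weights and the resulting comparison with Hermite zeros.

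Section 2 deduces the theorem from three lemmas, which are proved in Appendix \ref{app}.

\section{The proof of Theorem \ref{thm1}.}

Let $V_n$ be the $n$-dimensional space of even real polynomials of degree at most $2n-2$. For $a>0$ put
$$\ip{u}{v}{a}=\int_\R u(x)v(x)e^{-ax^2}dx.$$
By the spectral theorem, $V_n$ has a basis $u_1,\dots,u_n$ such that
\begin{equation}\label{basis}
\ip{u_j}{u_k}{1/2}=\delta_{jk},\qquad \ip{u_j}{u_k}{1}=\lambda_j\delta_{jk},\qquad 1>\lambda_1\ge\dots\ge\lambda_n>0.
\end{equation}
We take (\ref{basis}) as the definition of the $\lambda_j$, and suppress their dependence on $n$.

\begin{lemma}\label{lm1}
For every $n\ge1$,
\begin{equation}\label{product}
g_n(z):=\sum_{k=0}^nz^kp_{2n,2k}=\prod_{j=1}^n(1-\lambda_j+z\lambda_j).
\end{equation}
Moreover, $n^{-1/2}\sum_{j=1}^n\lambda_j\to1/\sqrt\pi$ as $n\to\infty$.
\end{lemma}

Let $H_{2n}$ be the Hermite polynomial of degree $2n$ for the weight $e^{-x^2}$. It is even, and its zeros are real and simple. Denote the positive ones by $x_1<\dots<x_n$. The next lemma is the key step.

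\begin{lemma}\label{lm2}
For $1\le j\le n$ we have $e^{-x_j^2}\le\lambda_j\le e^{-x_j^2/2}$.
\end{lemma}

Near the origin the zeros have density approximately $s_n=\sqrt{4n+1}/\pi$. We need this classical fact in the following form.

\begin{lemma}\label{lm3}
For $1\le j\le n$ we have $x_j\ge j/(2s_n)$. If $0<t<L$ are fixed, then $H_{2n}$ has at least $\lceil ts_n\rceil$ zeros in $(0,L)$ for all large $n$.
\end{lemma}

\subsection{The limit of $\frac{1}{\sqrt{2n}}\log p_{2n,0}$.}

Set $\lambda_j=0$ for $j>n$, and define for $t>0$
$$\ell_n(t)=\lambda_{\lceil ts_n\rceil},\qquad \ell(t)=e^{-t^2}.$$
Lemmas \ref{lm2} and \ref{lm3} (let $L\downarrow t$ in the latter) give
\begin{equation}\label{bounds}
0\le\ell_n(t)\le e^{-t^2/8},\qquad \liminf_{n\to\infty}\ell_n(t)\ge\ell(t).
\end{equation}
By Lemma \ref{lm1},
$$\int_0^\infty\ell_n\,dt=\frac1{s_n}\sum_{j=1}^n\lambda_j\longrightarrow\frac{\sqrt\pi}{2}=\int_0^\infty\ell\,dt.$$
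The positive part $(\ell-\ell_n)_+$ is at most $\ell$, and it tends to $0$ pointwise by (\ref{bounds}). Hence, as in Scheff\'e's lemma,
\begin{equation}\label{L1}
\int_0^\infty|\ell_n-\ell|\,dt=\int_0^\infty(\ell_n-\ell)\,dt+2\int_0^\infty(\ell-\ell_n)_+\,dt\longrightarrow0.
\end{equation}

Now let $z_n\in[0,1]$ tend to $0$. By (\ref{product}),
\begin{equation}\label{riemann}
\frac1{s_n}\log g_n(z_n)=\int_0^\infty\log\big(1-(1-z_n)\ell_n(t)\big)\,dt.
\end{equation}
We claim that this converges to
\begin{equation}\label{zeta}
\int_0^\infty\log\big(1-e^{-t^2}\big)\,dt=-\sum_{m=1}^\infty\frac1m\int_0^\infty e^{-mt^2}dt=-\frac{\sqrt\pi}{2}\,\zeta\left(\frac32\right).
\end{equation}
Indeed, by (\ref{bounds}) the modulus of the integrand in (\ref{riemann}) is at most $-\log(1-e^{-t^2/8})$, which is integrable by (\ref{zeta}) and scaling. By (\ref{L1}), every subsequence of $(\ell_n)$ has a further subsequence tending to $\ell$ almost everywhere. Dominated convergence along these subsequences proves the claim. Since $s_n/\sqrt{2n}\to\sqrt2/\pi$, we obtain
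\begin{equation}\label{glimit}
\lim_{n\to\infty}\frac1{\sqrt{2n}}\log g_n(z_n)=-\frac1{\sqrt{2\pi}}\,\zeta\left(\frac32\right).
\end{equation}
As $g_n(0)=p_{2n,0}$, the choice $z_n=0$ gives (\ref{result}) for $k_n=0$.

\subsection{The limit of $\frac{1}{\sqrt{2n}}\log p_{2n,2k_n}$.}

Let $k_n/\sqrt n\to0$ and put $z_n=(k_n+1)/\sqrt n$. For large $n$ we have $z_n<1$ and $k_n\le s_n/2$. Also $\ell_n(1/2)\ge1/2$ for large $n$, by (\ref{bounds}) and $e^{-1/4}>1/2$. Therefore $\lambda_j\ge1-\lambda_j$ for all $j\le k_n$. Keeping one term in the expansion of (\ref{product}), as is done in \cite{KPTTZ}, we get
$$g_n(0)\le\prod_{j\le k_n}\lambda_j\prod_{j>k_n}(1-\lambda_j)\le p_{2n,2k_n}\le z_n^{-k_n}g_n(z_n).$$
The last inequality holds because $g_n$ has non-negative coefficients. Finally,
$$0\le n^{-1/2}\log z_n^{-k_n}\le z_n\log(1/z_n)\longrightarrow0.$$
Applying (\ref{glimit}) to $g_n(0)$ and to $g_n(z_n)$ completes the proof of Theorem \ref{thm1}.\hfill$\square$

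\medskip\noindent
{\bf Remark.} The normalisation in (\ref{basis}) is easy to check. We have $\ip{x^{2j}}{x^{2k}}{1}=2^{-j-k-1/2}\ip{x^{2j}}{x^{2k}}{1/2}$, so comparing Gram determinants gives
$$p_{2n,2n}=\prod_{j=1}^n\lambda_j=\prod_{j=0}^{n-1}2^{-2j-1/2}=2^{-n(2n-1)/2},$$
which is Edelman's formula.

\appendix
\section{Proofs of the lemmas.}\label{app}

\subsection{Lemma 1.}

Let $W_n$ be the space of functions $q(w)e^{-w^2/2}$, where $q$ is a real polynomial of degree less than $2n$. Define two skew-symmetric forms on $W_n$ by
\begin{align*}
A(f,h)&=\frac12\int_{\R^2}\sgn(y-x)f(x)h(y)\,dx\,dy,\\
B(f,h)&=i\int_0^\infty\erfc(\sqrt2\,y)\,\big(I(y)-I(-y)\big)\,dy,\qquad I(y)=\int_\R f(x+iy)h(x-iy)\,dx.
\end{align*}
The Pfaffian formula (\cite[Theorem 2.1]{Si}, \cite[Eqs.~(9)--(11)]{FN}) says that, for a basis $\phi_1,\dots,\phi_{2n}$ of $W_n$,
\begin{equation}\label{pf}
g_n(z)=C\,\Pf\big[zA(\phi_j,\phi_k)+B(\phi_j,\phi_k)\big]_{j,k=1}^{2n},
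\end{equation}
where $C$ does not depend on $z$. In the references the basis comes from monic polynomials of degrees $0,\dots,2n-1$. A change of basis only changes $C$.

We build the basis from the Fourier transforms
$$f_j(w)=\frac1{\sqrt{2\pi}}\int_\R e^{iw\xi}u_j(\xi)e^{-\xi^2/2}d\xi=u_j\Big(-i\frac{d}{dw}\Big)e^{-w^2/2},\qquad1\le j\le n.$$
They are linearly independent even elements of $W_n$, and their derivatives are linearly independent odd elements of $W_n$. So $f_1,-f_1',\dots,f_n,-f_n'$ is a basis.

If $f$ and $h$ have the same parity, then $A(f,h)=0$ by the substitution $(x,y)\to(-x,-y)$. Likewise $B(f,h)=0$, since $x\to-x$ gives $I(y)=I(-y)$. It remains to take $f=f_j$ and $h=-f_k'$. Integrating over $y$ and using Plancherel's theorem,
$$A(f_j,-f_k')=\int_\R f_j(x)f_k(x)\,dx=\ip{u_j}{u_k}{1}=\lambda_j\delta_{jk}.$$
As functions of $x$, $f(x+iy)$ and $h(x+iy)$ have the Fourier transforms $e^{-y\xi}u_j(\xi)e^{-\xi^2/2}$ and $-i\xi e^{-y\xi}u_k(\xi)e^{-\xi^2/2}$. Since $h(x-iy)=\overline{h(x+iy)}$, Plancherel's theorem gives $I(y)=i\int_\R\xi e^{-2y\xi}u_ju_ke^{-\xi^2}d\xi$. Thus
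$$i\big(I(y)-I(-y)\big)=\int_\R2\xi\sinh(2y\xi)\,u_j(\xi)u_k(\xi)e^{-\xi^2}d\xi.$$
An integration by parts shows that
$$\int_0^\infty2\xi\sinh(2y\xi)\erfc(\sqrt2\,y)\,dy=-1+\sqrt{\frac8\pi}\int_0^\infty\cosh(2y\xi)e^{-2y^2}dy=e^{\xi^2/2}-1.$$
The integrand on the left is non-negative and $u_ju_ke^{-\xi^2/2}$ is integrable, so Fubini's theorem applies and yields
$$B(f_j,-f_k')=\ip{u_j}{u_k}{1/2}-\ip{u_j}{u_k}{1}=(1-\lambda_j)\delta_{jk}.$$
The matrix in (\ref{pf}) is therefore block diagonal with $2\times2$ blocks, and its Pfaffian is $\prod_j(1-\lambda_j+z\lambda_j)$. From $g_n(1)=1$ we get $C=1$, which proves (\ref{product}).

Since $2\sum_j\lambda_j=2g_n'(1)$ is the mean number of real eigenvalues, the second claim is the result of \cite{EKS} quoted in the introduction. Here is a direct proof. The Hermite polynomials $v_j=e^{x^2/2}(d/dx)^{2j}e^{-x^2/2}$, $0\le j<n$, form a basis of $V_n$ with $\ip{v_j}{v_k}{1/2}=\sqrt{2\pi}\,(2j)!\,\delta_{jk}$. By Plancherel's theorem, $\ip{v_j}{v_j}{1}=\int_\R\xi^{4j}e^{-\xi^2}d\xi=\Gamma(2j+1/2)$. Computing the trace in this basis,
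$$\sum_{j=1}^n\lambda_j=\sum_{j=0}^{n-1}\frac{\Gamma(2j+1/2)}{\sqrt{2\pi}\,(2j)!}.$$
By Stirling's formula the terms are asymptotic to $(4\pi j)^{-1/2}$, so the sum is asymptotic to $\sqrt{n/\pi}$.\hfill$\square$

\subsection{Lemma 2.}

For $u\in V_n\setminus\{0\}$ let $\mathbb E_a$ denote expectation under the probability density $u(x)^2e^{-ax^2}/\ip{u}{u}{a}$, and put
$$R(u)=\frac{\ip{u}{u}{1}}{\ip{u}{u}{1/2}},\qquad S_a(u)=\mathbb E_a[x^2]=\frac{\ip{x^2u}{u}{a}}{\ip{u}{u}{a}}.$$
By Jensen's inequality,
$$R(u)=\mathbb E_{1/2}\big[e^{-x^2/2}\big]\ge e^{-S_{1/2}(u)/2},\qquad \frac1{R(u)}=\mathbb E_1\big[e^{x^2/2}\big]\ge e^{S_1(u)/2}.$$
In other words,
\begin{equation}\label{jensen}
\tfrac12S_1(u)\le-\log R(u)\le\tfrac12S_{1/2}(u).
\end{equation}

Both $R$ and $S_a$ are Rayleigh quotients on $V_n$. The eigenvalues of $R$ are the $\lambda_j$, by definition. To find those of $S_a$, note that $r_j(x)=H_{2n}(\sqrt a\,x)/(x^2-x_j^2/a)$ belongs to $V_n$, and that
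$$\ip{x^2r_j}{v}{a}-\frac{x_j^2}{a}\ip{r_j}{v}{a}=\int_\R H_{2n}(\sqrt a\,x)v(x)e^{-ax^2}dx=0\qquad\text{for all }v\in V_n.$$
So the eigenvalues of $S_a$ are $x_1^2/a<\dots<x_n^2/a$.

In (\ref{jensen}), take the maximum over non-zero $u$ in a $j$-dimensional subspace of $V_n$, and then the minimum over all such subspaces. By the Courant--Fischer theorem the result is $\frac12x_j^2\le-\log\lambda_j\le x_j^2$.\hfill$\square$

\subsection{Lemma 3.}

This is a standard application of Sturm's comparison theorem, see \cite[Sections 1.82 and 6.31]{Sz}. Let $y$ be a non-zero solution of $y''+Qy=0$ and let $\omega>0$. Comparison with a sine wave gives two facts. If $Q\le\omega^2$ everywhere, then distinct zeros of $y$ are at least $\pi/\omega$ apart. If $Q>\omega^2$ on an open interval of length $\pi/\omega$, then $y$ has a zero in that interval. We apply them to $y=e^{-x^2/2}H_{2n}(x)$, for which $Q(x)=4n+1-x^2$.

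With $\omega^2=4n+1$, the zeros are at least $1/s_n$ apart. There are $2j$ of them in $[-x_j,x_j]$, so $2x_j\ge(2j-1)/s_n\ge j/s_n$.

With $\omega^2=4n+1-L^2$, which is positive for large $n$, there are at least $\lfloor L\omega/\pi\rfloor$ zeros in $(0,L)$. This number is asymptotic to $Ls_n$, so it exceeds $\lceil ts_n\rceil$ for large $n$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BF} Byun, S.-S., Forrester, P. J.:
Progress on the study of the Ginibre ensembles II: GinOE and GinSE.
arXiv:2301.05022 (2023)

\bibitem{BJLS} Byun, S.-S., Jalowy, J., Lee, Y.-W., Schehr, G.:
Moderate-to-large deviation asymptotics for real eigenvalues of the elliptic Ginibre matrices.
arXiv:2511.09191 (2025)

\bibitem{BMS} Byun, S.-S., Molag, L., Simm, N.:
Large deviations and fluctuations of real eigenvalues of elliptic random matrices.
arXiv:2305.02753 (2023)

\bibitem{Ed} Edelman, A.:
The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law.
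J. Multivariate Anal. {\bf 60}, 203--232 (1997)

\bibitem{EKS} Edelman, A., Kostlan, E., Shub, M.:
How many eigenvalues of a random matrix are real?
J. Amer. Math. Soc. {\bf 7}, 247--267 (1994)

\bibitem{Fo24} Forrester, P. J.:
Local central limit theorem for real eigenvalue fluctuations of elliptic GinOE matrices.
Electron. Commun. Probab. {\bf 29}, no.~24 (2024)

\bibitem{Fo25} Forrester, P. J.:
Asymptotics of the real eigenvalue distribution for the real spherical ensemble (2025)

\bibitem{FM} Forrester, P. J., Mays, A.:
Pfaffian point process for the Gaussian real generalised eigenvalue problem.
arXiv:0910.2531 (2009)

\bibitem{FN} Forrester, P. J., Nagao, T.:
Eigenvalue statistics of the real Ginibre ensemble.
Phys. Rev. Lett. {\bf 99}, 050603 (2007); arXiv:0706.2020

\bibitem{KA} Kanzieper, E., Akemann, G.:
Statistics of real eigenvalues in Ginibre's ensemble of random real matrices.
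Phys. Rev. Lett. {\bf 95}, 230201 (2005)

\bibitem{KPTTZ} Kanzieper, E., Poplavskyi, M., Timm, C., Tribe, R., Zaboronski, O.:
What is the probability that a large random matrix has no real eigenvalues?
Ann. Appl. Probab. {\bf 26}, 2733--2753 (2016); arXiv:1503.07926

\bibitem{Si} Sinclair, C. D.:
Averages over Ginibre's ensemble of random real matrices.
Int. Math. Res. Not. {\bf 2007}, rnm015 (2007); arXiv:math-ph/0605006

\bibitem{Sz} Szeg\H{o}, G.:
Orthogonal Polynomials, 4th edn.
American Mathematical Society, Providence (1975)

\end{thebibliography}
\end{document}
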